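# The Chen–Chvátal conjecture holds for all large graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every connected bridgeless graph on $n$ vertices has $\Omega(n^{8/7}/\log^{2/7}n)$ lines. Hence, over all diameters together, only finitely many bridgeless graphs have fewer lines than vertices, and the Chen–Chvátal conjecture holds for all sufficiently large graphs. The exponent is optimal: there are graphs with no universal line and $O(n^{8/7})$ lines. This disproves the conjectured lower bound $\Omega(n^{4/3})$.

## 1. Introduction

Graphs are finite, simple and connected, with $n\ge2$ vertices. The *line* $L(a,b)$ generated by distinct vertices $a,b$ consists of all vertices that lie on a common geodesic (shortest path) with $a$ and $b$. It is *universal* if it is the whole vertex set $V$. Let $\ell=\ell(G)$ be the number of lines and $\mathrm{br}(G)$ the number of bridges. Every bridge generates a universal line.

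Chen and Chvátal [3] conjectured that every $n$-point metric space with no universal line has at least $n$ lines.

**Previous results.**

- Matamala and Villarroel-Sepúlveda [8] showed that exactly 14 graphs of diameter three have $\ell<n$, and deduced the conjecture for diameter three. Matamala [7] gave the corresponding list for diameter two.
- Aboulker, Chen, Huzhang, Kapadia and Supko [1] proved $\ell=\Omega((n/D)^{4/3})$ for graphs of diameter $D$.
- For unrestricted diameter and no universal line, the best bound was Huang's $\Omega(n^{2/3})$ [6], which holds in all metric spaces.

Conjecture 3 of Chvátal's survey [5] asserts that graphs with no universal line have $\Omega(n^{4/3})$ lines. Aboulker, Matamala, Rochet and Zamora [2] asked whether all graphs with $\ell+\mathrm{br}<n$ arise from finitely many graphs by subdividing bridges.

**New results.** We remove the restriction on the diameter.

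**Theorem 1.** There is an absolute constant $c>0$ such that every graph with $m=n-\mathrm{br}(G)\ge2$ satisfies
$$\ell(G)\ge c\,\frac{m^{8/7}}{(\log m)^{2/7}}.$$

**Corollary 2.**

1. There is an $n_0$ such that every bridgeless graph with $n\ge n_0$ has at least $n$ lines. Thus the Chen–Chvátal conjecture holds for every graph with at least $n_0$ vertices.
2. Every graph with $\ell<n$ has $n-O(n^{7/8}\log^{1/4}n)$ bridges.
3. All graphs with $\ell+\mathrm{br}<n$ arise from finitely many graphs by subdividing bridges.

**Theorem 3.** For every large $n$, some $n$-vertex graph has no universal line and $O(n^{8/7})$ lines.

So the minimum number of lines in an $n$-vertex graph with no universal line is $n^{8/7+o(1)}$. The constant $n_0$ is effective, but we do not compute it. Unlike [8], we do not list the small exceptions, and the conjecture is not settled here for $n<n_0$.

The only theorem on lines that we use without proof is the following.

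**Theorem A** (Chiniforooshan and Chvátal [4, Theorem 3]). A $k$-point metric space with all nonzero distances in $\{1,2\}$ has $\Omega(k^{4/3})$ lines.

**Outline.** Each root partitions the other vertices into classes, defined below. If $\ell\approx\lambda n$, Sections 3–5 show that the classes typically meet a suitable large set in $O(\lambda^3)$ vertices. Section 6 then bounds the number of pairs that generate the same line. In the main case this gives about $n^2/\lambda^6$ lines, so $\lambda$ is at least about $n^{1/7}$.

## 2. Pairs that generate the same line

Write $|uv|$ for distance. Write $[v_1\dots v_k]$ if these vertices occur in this order on a geodesic, with repetitions allowed. We freely replace a segment of a geodesic by another geodesic with the same ends.

Define a partial order by $u\le_a v\iff[auv]$, and put
$$I[a,b]=\{z:[azb]\},\qquad I(a,b)=I[a,b]\setminus\{a,b\},$$
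$$S_a(b)=\{z:[abz]\},\qquad C_a(b)=I[a,b]\cup S_a(b).$$
The line $L(a,b)$ is the disjoint union of $S_b(a)$, $I(a,b)$ and $S_a(b)$. The set $C_a(b)$ consists of the vertices $\le_a$-comparable with $b$.

The *$a$-classes* partition $V-a$: two vertices $b,b'$ are in the same class if $C_a(b)=C_a(b')$. Each class is a chain.

A *gate* of $(a,b)$ is a vertex on every $a$–$b$ geodesic. Let $F_a(b)$ be the set of vertices of $S_a(b)$ that are $\le_a$-comparable with all of $S_a(b)$. This is a chain starting at $b$; call its last element $\omega_a(b)$. The definitions give the following facts.

- **(F1)** The orders $\le_a$ and $\le_b$ agree on $S_a(b)$. So $F_a(b)$ depends only on $b$ and the set $S_a(b)$.
- **(F2)** $F_a(b)$ is the set of gates of $(b,\omega_a(b))$. If $v\in F_a(b)$, then $F_a(v)=F_a(b)\cap S_a(v)$ and $\omega_a(v)=\omega_a(b)$.
- **(F3)** Vertices $b\le_a v$ of $V-a$ are in the same $a$-class if and only if $v\in F_a(b)$ and $b$ is a gate of $(a,v)$.

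A pair is *long* if its distance is at least 2. A *generator* of a line is an endpoint of a long pair generating it.

**Lemma 4.** Let the long pair $ab$ generate $L$.

(a) Every path in $G[L]$ from $S_a(b)$ to $L\setminus S_a(b)$ contains $b$. The component of $G[L]-a$ containing $b$ is $C_a(b)-a$. In particular, $a$ and this component determine the $a$-class of $b$.

(b) Any generator $u$ of $L$ and any $z\in L$ are joined by a geodesic of $G$ inside $L$. If exactly one of them lies in $S_a(b)$, then $[ubz]$.

*Proof.* (a) Put $\delta=|ab|\ge2$. The distance from $a$ is at least $\delta+1$ on $S_a(b)-b$ and at most $\delta-1$ on $I(a,b)$, so no edge joins these sets. The function $|az|-|bz|$ equals $\delta$ on $S_a(b)$ and $-\delta$ on $S_b(a)$, so no edge joins these sets either. The same holds with $a,b$ exchanged. Finally, each vertex of $C_a(b)-a$ is joined to $b$ inside that set.

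(b) Let $L=L(u,v)$. If $z\in S_u(v)$, take a geodesic through $v$. Otherwise take any geodesic. The last assertion follows from (a). ∎

The next lemma is a version of the classification of pairs in [1, Section 6].

**Lemma 5.** Let distinct long pairs $ab,cd$ generate $L$. After relabelling within the pairs, one of the following holds.

- They are *antipodal*: $c,d\in I(a,b)$, $a,b\in I(c,d)$, and $L=I[a,b]=I[c,d]$.
- They are *separated*: $[bacd]$, possibly with $a=c$. Then $C_c(d)\subseteq S_b(c)$ and $S_b(d)=S_c(d)$.
- They *overlap*: on some geodesic, both $a,c$ strictly precede both $b,d$. Then an endpoint of one pair in the open interval of the other is a gate of that other pair. Moreover, if $[abd]$, then $d\in F_a(b)$ and $\omega_a(b)=\omega_c(d)$.

*Proof.* Suppose each pair lies in the open interval of the other. A vertex $z\in S_a(b)-b$ would satisfy $[cbz]$ and $[dbz]$ by Lemma 4(b). Since $b\in I(c,d)$, this would give $z\notin L(c,d)$. By symmetry, the pairs are antipodal.

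Otherwise we may assume $d\in S_a(b)$. If $c\notin S_a(b)$, then $[cbd]$, so $[acbd]$ or $[cabd]$, and the pairs overlap. If $c\in S_a(b)$, then $a\notin I[c,d]$, so we may assume $[acd]$. Then $[abcd]$, and the pairs are separated.

The further assertions about separated pairs follow from Lemma 4(b). The assertion about gates follows from Lemma 4(a).

Finally, let the pairs overlap with $[abd]$. The set $S_a(b)$ is connected, contains $d$ and avoids $c$, so it lies in $C_c(d)$. All its vertices $z$ satisfy $[cbz]$, so $\le_a$ and $\le_c$ agree on it. Thus $d\in F_a(b)$. Lemma 4(b) gives $S_a(d)=S_c(d)$, and (F1), (F2) finish the proof. ∎

A set of $k$ vertices with no three on a geodesic generates $\binom k2$ distinct lines, so $k=O(\sqrt\ell)$. This applies to cliques, to independent subsets of a neighbourhood, and to the set of vertices of degree 1.

**Lemma 6.** A long pair is antipodal to $O(\sqrt\ell)$ pairs.

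*Proof.* Consider the pair and all pairs antipodal to it, $k$ in total. They have the same interval, so they are mutually antipodal by Lemma 5. They also have a common length $\delta$, since for two of them
$$2|ab|=|ac|+|cb|+|ad|+|db|=2|cd|.$$
Let $A$ be the set of their endpoints, and let $\bar u$ be the partner of $u$. Then $|uv|+|v\bar u|=\delta$ for $u,v\in A$.

If $\delta=2$, choosing one vertex from each pair gives a clique. If $\delta\ge3$, there are at least $\binom k2$ long pairs $uv$ in $A$ with $v\ne\bar u$. We show that their lines are distinct.

Let $w\in A$ be a generator of $L(u,v)$. By symmetry assume $w\notin S_u(v)$. Since $\bar u\in S_u(v)$, we have $[wv\bar u]$. Thus $|wv|+\delta-|uv|=\delta-|uw|$, that is, $w\in I[u,v]$. So two of these pairs with the same line can be neither separated nor overlapping. They are not antipodal either, since $\bar u\in L(u,v)\setminus I[u,v]$. ∎

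## 3. Tips and tripods

An ordered long pair $(a,b)$ is *firm* if $F_a(b)=\{b\}\ne S_a(b)$. If in addition $S_a(b)-b$ contains no generator of $L(a,b)$, we call $b$ a *tip* of the pair. A *tripod* consists of three firm pairs $(a_i,b_i)$ that generate the same line and satisfy $[b_ia_ia_jb_j]$ for $i\ne j$.

**Lemma 7.** Let $ab$ be long, and suppose $S_a(b)\subseteq S_f(b)$ for some $f\notin L(a,b)$. Then no long pair generating $L(a,b)$ lies in $S_a(b)$. If $(a,b)$ is also firm, then $b$ is a tip.

*Proof.* By Lemma 5, such a pair can be labelled so that $[abcd]$. Then $[fbd]$ gives $[fcd]$, a contradiction. Hence any generator in $S_a(b)-b$ belongs to a pair overlapping $ab$, and so lies in $F_a(b)$. ∎

**Lemma 8.** Three pairs $(a_i,b_i)$ that generate the same line and have distinct tips $b_i$ form a tripod.

*Proof.* No two are antipodal, since $S_{a_i}(b_i)\ne\{b_i\}$. Let $i\ne j$. If $b_j\in I(a_i,b_i)$, then the pairs overlap and an endpoint of pair $i$ lies in $S_{a_j}(b_j)-b_j$, which is impossible. Also $b_j\notin S_{a_i}(b_i)$. Hence $[b_ia_ib_j]$ for all $i\ne j$.

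If, say, pairs 1 and 2 overlap, then $[b_1a_2a_1b_2]$ with $a_1\ne a_2$. This gives both $[a_2a_1b_3]$ and $[a_1a_2b_3]$, a contradiction. So any two of the pairs are separated, in the required orientation. ∎

Call $(b,u,d)$ *special* if there is a tripod $(a,b),(c,d),(e,f)$ with $u\in I(c,d)$. Its *signature* is $(b,Q,d)$, where $Q$ is the $b$-class of $u$.

**Lemma 9.** There are at most $2\ell$ signatures.

*Proof.* Take a tripod as above and put $N=L(b,u)$. The relations $[feb]$ and $[feu]$ show that $f$ is not between $b$ and $u$. The relations $[baf],[bau]$ and $[ucf],[ucb]$ exclude the other two orders. Thus $f\notin N$.

By Lemma 5, $S_d(b)=S_a(b)=S_f(b)$. Since $[duab]$, this set also equals $S_u(b)$. By (F1) and Lemma 7, $b$ is a tip of $(u,b)$.

The set $S_b(u)\subseteq S_b(a)$ is connected, contains $u$ and avoids $c$. So it lies in $C_c(d)$. Each of its vertices $y$ satisfies $[fcy]$ and $[cuy]$, whence $S_b(u)\subseteq S_f(u)$.

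Applying Lemma 7 at both ends, we see that no long pair generating $N$ is separated from $bu$. By Lemma 8, each $N$ therefore arises with at most two vertices $b$.

Given $N$ and $b$, all generators of $N$ other than the tip $b$ lie in one component of $G[N]-b$. This determines $Q$. Finally, $S_b(u)\subseteq C_c(d)$ gives $d\in F_b(u)$, and $F_b(d)=F_c(d)=\{d\}$. So $d=\omega_b(u)$, which depends only on $b$ and $Q$ by (F2) and (F3). ∎

## 4. Vertices of degree at least three

**Proposition 10.** Fix $x\in V$. For an $x$-class $Q$, let $r(Q)$ be the number of its vertices of degree at least 3. Then
$$\sum_Q r(Q)^2=O(\ell+n).$$

*Proof.* Write $\le$ for $\le_x$, and call $|xv|$ the *level* of $v$. A neighbour of $v$ is a *parent*, a *horizontal neighbour* or a *child* according as its level is smaller, equal or larger. Let $y^+$ denote the next member of the class of $y$, if there is one.

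Call $y$ *wide* if $|yy^+|\ge2$, and *lateral* if it has a horizontal neighbour. If $y$ is adjacent to both its predecessor and its successor in its class, these are its only parent and its only child. So if $Q$ has $w(Q)$ wide and $t(Q)$ lateral members, then
$$r(Q)\le 2w(Q)+t(Q)+2.$$
It therefore suffices to prove
$$\sum_Q\binom{w(Q)}2\le\ell,\qquad \sum_{Q:\,t(Q)\ge1}\binom{t(Q)-1}2\le9\ell+n.\tag{1}$$

**Wide vertices.** A wide vertex $y$ has at least two children. Indeed, a unique child $u$ would satisfy $u<y^+$ and $C_x(u)=C_x(y)$. Choose two children $u_y,u'_y$. Both are less than $y^+$.

For wide $y<z$ in one class, consider the long pair $u_yu_z$ and its line $N$. The vertices $u_y,u'_y$ are equidistant from $u_z$ and within distance 2 of each other. Hence $u'_y\notin N$, and similarly $u'_z\notin N$. We show that all these pairs, over all classes, generate distinct lines.

Since $[y\,u_yu_z\,z^+]$, the pair is antipodal to no pair.

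If a long pair $cd$ generating $N$ satisfies $[u_yu_zcd]$, then Lemma 4(b) gives $[y\,u_yu_zcd]$. Replacing $u_y$ by $u'_y$ shows $u'_y\in N$, a contradiction. Separation on the other side is excluded in the same way, using $z^+$ and $u'_z$.

If two of our pairs overlap, an endpoint $u_y$ of one lies strictly between the endpoints $u_v<u_w$ of the other. Since $u_v<y^+$, the vertex $u_v$ is comparable with $y$, and levels give $u_v\le y<u'_y$. So $u'_y$ is comparable with $v$, hence with $w$, and levels give $u'_y\le w<u_w$. Thus $u'_y$ lies on the common line, a contradiction. This proves the first inequality in (1).

**Lateral vertices.** Choose a horizontal neighbour $h(y)$ of each lateral vertex $y$. It is incomparable with every member of the class of $y$. Therefore
$$|h(y)\,y'|=|yy'|+1\quad\text{for all $y'$ in the class of $y$.}\tag{2}$$

Let $\mathcal A$ be the set of pairs $(a,b)$ of lateral vertices $a<b$ in one class with a lateral member of that class strictly between them. We must show $|\mathcal A|\le9\ell+n$. By (2), for $(a,b)\in\mathcal A$ and lateral $u$ in the same class,
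$$h(u)\notin L(a,b)\iff a<u<b.\tag{3}$$
Also $h(b)\in S_a(b)-b$.

*Step 1: distinct $(a,b),(c,d)\in\mathcal A$ with the same line $L$ satisfy $[bacd]$.*

They are not antipodal. If they overlap, an endpoint $u$ of one, say of $ab$, is an interior gate of $cd$. By (3), $h(u)\in L$, so $h(u)\in I[c,d]$ by Lemma 4(a). But $h(u)$ has the same level as the gate $u$, which is impossible.

So they are separated. Suppose $c,d\in S_a(b)$. Lemma 4(b) gives $[xbc]$. Take a lateral $u$ in the class of $a$ with $a<u<b$. If $h(u)$ is comparable with $d$, then it is comparable with $c$, and $h(u)<c<d$. Otherwise $|h(u)d|=|ud|+1$, so $[h(u)\,u\,c\,d]$. Either way $h(u)\in L$, contrary to (3). Symmetrically, $a,b$ do not both lie in $S_c(d)$.

*Step 2: at most $\ell+n$ pairs of $\mathcal A$ are not firm.*

For at most $n$ pairs $(a,b)$, the vertex $b$ is the last lateral member of its class. Take any other non-firm pair $(a,b)$. Let $b'$ be the next lateral member after $b$, and let $v\in F_a(b)-b$. Then $h(b)\le_a v$. By (2), $h(b)\not\le_a b'$, so $b'\le_a v$.

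Suppose another pair $(c,d)\in\mathcal A$ generates $L(a,b')$. Step 1 and Lemma 4(b) give $[dcav]$. Since $h(b)\in I[a,v]$, we get $h(b)\in L(a,b')$, contrary to (3). So the map $(a,b)\mapsto L(a,b')$ is injective on these pairs.

*Step 3: most pairs of $\mathcal A$ give special triples.*

Call $(c,d)\in\mathcal A$ *marked* if there is a vertex $b$ such that
$$(b,c^+,d)\text{ is special},\qquad [bcd],\qquad |b\,h(c)|\ne|bc|.\tag{4}$$

By Steps 1 and 2, all but $3\ell+n$ pairs of $\mathcal A$ belong to tripods. Let $(c,d)\in\mathcal A$ be unmarked and belong to a tripod with line $L$. Let $(a,b)$ be another pair of that tripod, and put $z=h(c)$. The first two conditions of (4) hold, so $|bz|=|bc|$. We claim that $d$ is a tip of $(z,d)$.

By (2), $z\in S_d(c)\subseteq L$. Since $|bz|\ge|ba|$ and $z$ is adjacent to $c\in S_b(a)$, we have $z\in S_b(a)$.

Let $y\in S_c(d)=S_b(d)$. Then $|zy|\ge|by|-|bz|=|cy|$. If equality held, a $z$–$y$ geodesic would lie in $S_b(z)\subseteq L-c$, contradicting Lemma 4(a) for $cd$. Thus $[zcdy]$. It follows that $S_z(d)=S_c(d)=S_b(d)$, so $(z,d)$ is firm.

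The distances among $b,z,d$ are $|bc|$, $|cd|+1$ and $|bc|+|cd|$, so $b\notin L(z,d)$. Lemma 7 now proves the claim.

For fixed $d$, the lines $L(h(c),d)$ are distinct: if $c_1<c_2$, then (2) gives $c_1\in L(h(c_1),d)\setminus L(h(c_2),d)$.

Suppose three unmarked pairs as above gave the same line $L(h(c),d)$. Their tips would be distinct, so the three pairs $(h(c),d)$ would form a tripod by Lemma 8. For one of them, the tip $b$ of another would satisfy $[b\,h(c)\,c\,d]$, and hence (4). This is a contradiction.

So at most $2\ell$ unmarked pairs belong to tripods, and at most $5\ell+n$ pairs of $\mathcal A$ are unmarked.

*Step 4: at most $4\ell$ pairs are marked.*

By Lemma 9, it suffices to show that each signature arises in (4) from at most two vertices $c$. Suppose it arises from $c_1<c_2<c_3$. Then $c_1^+<_b c_3<_b c_3^+$, and $c_1^+,c_3^+$ are in one $b$-class.

By (4), $h(c_3)$ is $\le_b$-comparable with $c_3$. So it is comparable with one of $c_1^+,c_3^+$, and hence with both. Its distance from $b$ lies between theirs. Thus $h(c_3)\in I[c_1^+,c_3^+]$, contradicting (2).

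This proves the second inequality in (1). ∎

## 5. Vertices of degree two

A *stretch* is a component of the subgraph induced by the vertices of degree 2. It is a path unless $G$ is a cycle, in which case we treat a Hamiltonian path as the stretch.

**Proposition 11.** If $G$ is bridgeless and its stretches have $s_1,s_2,\dots$ vertices, then $\sum s_i^2=O(\ell+n)$.

*Proof.* In each stretch, of order $s$ say, take the pairs whose distance $t$ along the stretch satisfies $2\le t<s/2$. For such a pair, the subpath of the stretch is the unique geodesic. It suffices to show that all these pairs generate distinct lines.

Let $ab$ be such a pair, and let $Z$ be a shortest cycle through an edge of its stretch. Then $Z$ contains the stretch. It is also isometric, since a shortcut would give a shorter cycle through that edge. The vertices of $Z$ outside $L(a,b)$ are those in the open arc diametrically opposite the arc $ab$. This set is nonempty and determines the pair. So pairs in one stretch generate distinct lines.

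Pairs $ab,cd$ in different stretches have disjoint intervals. If they generate the same line, they are separated, say $[bacd]$ with $a\ne c$. Choose $q\in Z\cap S_a(b)$ with $|aq|=\lfloor|Z|/2\rfloor$. Lemma 4(b) gives $[caq]$. So a neighbour of $a$ is at distance $\lfloor|Z|/2\rfloor+1$ from $q$. This is impossible, since both neighbours of $a$ lie on $Z$. ∎

## 6. Small classes give many lines

Fix $X\subseteq V$ and an integer $T\ge1$. A long pair $(a,b)\in X^2$ is *typical* if the $a$-class of $b$ and the $b$-class of $a$ each contain at most $T$ vertices of $X$. Let $\kappa$ be the largest size of an independent set in the neighbourhood of a vertex of $X$.

**Proposition 12.** If at least $\frac34|X|^2$ ordered pairs are typical, then
$$|X|^2=O\big(\ell\,(\sqrt\ell+\kappa T^2+T^2\log^2n)\big).$$

*Proof.* We first discard some pairs, using the heavy-path decomposition of Sleator and Tarjan [9].

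For $\omega\in V$, define a tree $\mathcal T_\omega$ on $X\cup\{\omega\}$ rooted at $\omega$. The parent of $v\ne\omega$ is the first gate of $(v,\omega)$ after $v$ that lies in $X\cup\{\omega\}$. The path from $v$ to the root then lists all gates of $(v,\omega)$ in $X\cup\{\omega\}$.

At each vertex with children, call the edge to one child with a largest subtree *heavy*. All other edges are *light*. A path to the root has at most $\log_2n$ light edges.

For a typical pair $(a,b)$, list $F_a(b)\cap X$ in order as $b=b^0,b^1,\dots$. By (F2), these are successive vertices on the path to the root of $\mathcal T_{\omega_a(b)}$. Call $(a,b)$ *bad* if all of the following hold.

- (i) More than $T$ gates $v\in X$ of $(a,b)$ satisfy $|av|\ge|ab|/2$.
- (ii) The vertex $b^T$ exists. Some long pair $a'b'$ generating $L(a,b)$ overlaps $ab$, with $a,a'$ preceding $b,b'$, and satisfies $[a\,b\,b^Tb']$ and $|aa'|\le|ab|/2$.
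- (iii) The $T$ tree edges from $b$ to $b^T$ are heavy.

Call the other typical pairs *good*.

**At most $|X|^2/2$ pairs are bad.** The map $(a,b)\mapsto(a,b^T)$ is injective on bad pairs. Indeed, $\omega_a(b^T)=\omega_a(b)$ identifies the tree, and (iii) then recovers $b$. It suffices to show that the image $(a,b^T)$ violates (i).

The vertex $b$ is not a gate of $(a,b^T)$. Otherwise (F3) would put $b^0,\dots,b^T$ in one $a$-class, contrary to typicality.

Suppose a gate $v$ of $(a,b^T)$ satisfies $|ab|/2\le|av|\le|ab|$. Then $v$ lies on every $a$–$b$ geodesic, and (ii) gives $[a'v\,b\,b^Tb']$. By Lemma 5, $b$ is a gate of $(a',b')$. So it is a gate of $(v,b^T)$, and hence of $(a,b^T)$, a contradiction.

Thus every gate $v\in X$ of $(a,b^T)$ with $|av|\ge|ab^T|/2$ comes strictly after $b$. By (F2), it is one of $b^1,\dots,b^T$. So (i) fails for the image.

At least $|X|^2/4$ pairs are therefore good. Let $E$ count the ordered couples of good pairs that generate the same line. By Cauchy–Schwarz, $\ell E\ge|X|^4/16$. We bound $E$ using the cases of Lemma 5.

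**Equal or antipodal pairs** contribute $O(|X|^2\sqrt\ell)$, by Lemma 6.

**Separated pairs** contribute $O(|X|^2\kappa T^2)$. To see this, label them so that $[bacd]$, and first choose $b$ and $c$. We have
$$C_c(d)\subseteq S_b(c)\subseteq L(c,d).$$
So $C_c(d)-c$ is a component of $G[S_b(c)]-c$. Each such component contains a neighbour of $c$, so there are at most $\kappa$ of them. This leaves at most $\kappa T$ choices for $d$.

The line $L$ is now known. The vertex $a$ lies in the component of $G[L]-b$ containing $c$, which leaves at most $T$ choices for $a$.

**Overlapping pairs** contribute $O(|X|^2T^2\log^2n)$. Fix the shorter pair, breaking ties arbitrarily, and one of its two labellings $(a,b)$. Put $L=L(a,b)$. We count the good pairs $(c,d)$ generating $L$ such that $|cd|\ge|ab|$ and $a,c$ strictly precede $b,d$ on a geodesic.

Let $P$ be a concatenation of geodesics from $\omega_b(a)$ to $a$, from $a$ to $b$, and from $b$ to $\omega_a(b)$. By Lemma 5 and (F2), all the endpoints $c,d$ lie on $P$.

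Define $\pi(z)=-|az|$ on $S_b(a)$ and $\pi(z)=|az|$ on the rest of $L$. This function changes by at most 1 along edges of $G[L]$, and increases by 1 at each step of $P$. By Lemma 4(b), the subpath of $P$ between any two generators is a geodesic.

Group the pairs $(c,d)$ by the integers
$$j=\lfloor\log_2|cd|\rfloor,\qquad\lfloor\pi(c)/2^{j-1}\rfloor,\qquad\lfloor\pi(d)/2^{j-1}\rfloor.$$
Since $\pi(c)<|ab|\le|cd|$ and $\pi(d)>0$, there are $O(1)$ groups for each $j$, and $O(\log n)$ in total. Any two pairs $(c,d),(c',d')$ in one group overlap, and both $|cc'|$ and $|dd'|$ are less than $|cd|/2$.

Fix a group, and let $d_1,\dots,d_q$ be its distinct second endpoints, in order along $P$. By Lemma 4(a) and typicality, each belongs to at most $T$ pairs of the group. By Lemma 5, $\omega=\omega_c(d)$ is constant on the group, and $d_1,\dots,d_q$ lie in this order on a path to the root of $\mathcal T_\omega$.

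Consider a pair $(c,d_i)$ of the group with $T<i\le q-T$. The gates $d_{i-T},\dots,d_i$ show that it satisfies (i). A pair of the group ending at $d_q$ shows that it satisfies (ii). Since it is good, one of the $T$ tree edges following $d_i$ is light. Each light edge accounts for at most $T$ indices $i$. Hence $q\le2T+T\log_2n$, and the group has $O(T^2\log n)$ pairs.

Adding the three contributions proves the proposition. ∎

## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* If a bridge is contracted, every line of the new graph is the image of a line of the old graph. So contraction does not increase $\ell$, as observed in [2]. We may thus assume that $G$ is bridgeless and $m=n$. We may also assume that $n$ is large and $\ell\le n^{8/7}$. Put $\lambda=1+\ell/n$.

The neighbourhood of a vertex is a metric subspace with nonzero distances in $\{1,2\}$, and its lines are traces of lines of $G$. By Theorem A, the maximum degree is $O(\ell^{3/4})=o(n)$. So all but $o(n^2)$ pairs are long.

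Suppose $|X|\ge n/4$ and, for every $a\in X$,
$$\sum_{a\text{-classes }Q}|Q\cap X|^2\le T|X|/10.\tag{5}$$
Then for each $a\in X$, at most $|X|/10$ vertices of $X$ lie in $a$-classes with $|Q\cap X|>T$. Hence Proposition 12 applies.

*Case 1: at least $n/2$ vertices have degree at least 3.* Let $X$ be the set of these vertices. Proposition 10 gives (5) with $T=O(\lambda)$. Since $\kappa=O(\sqrt\ell)$, Proposition 12 gives $n^2=O(\lambda^2(\lambda n)^{3/2})$. Thus $\lambda=\Omega(n^{1/7})$.

*Case 2: at least $n/2$ vertices have degree 2.* By Proposition 11, there is $s=O(\lambda)$ such that the stretches with at most $s$ vertices cover at least $n/4$ vertices. Let $X$ be their union.

A wide vertex has a parent and two children. So two consecutive members of a class that both have degree 2 are adjacent. A class $Q$ therefore meets at most $r(Q)+1$ stretches, and $|Q\cap X|\le s(r(Q)+1)$.

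Proposition 10 now gives (5) with $T=O(\lambda^3)$. Since $\kappa\le2$, Proposition 12 gives
$$n^2=O(\ell^{3/2}+\lambda^7n\log^2n).$$
As $\ell^{3/2}=o(n^2)$, we obtain $\lambda=\Omega(n^{1/7}/\log^{2/7}n)$.

In both cases $\ell=(\lambda-1)n$ satisfies the required bound. ∎

*Proof of Corollary 2.* Parts 1 and 2 are immediate from Theorem 1.

For part 3, suppose $\ell+\mathrm{br}<n$, that is, $\ell<m$. By Theorem 1, $m$ and $\ell$ are bounded. There are at most $\binom m2$ non-bridge edges and $O(\sqrt\ell)$ vertices of degree 1. In particular $|E(G)|-n$ is bounded, so the identity
$$\sum_v(\deg v-2)=2(|E(G)|-n)$$
bounds the number of vertices of degree at least 3. Hence all but boundedly many vertices have degree 2 and are incident with two bridges. Suppressing these vertices leaves a graph of bounded order. ∎

## 8. Proof of Theorem 3

As in an example of X. Chen [5, Section 3.4], we glue many blocks at one vertex. We use sparse three-column ladders in place of his cycles.

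Let $s=\lceil n^{1/7}\rceil$. A *ladder* has vertices $(p,i)$, with *column* $p\in\{1,2,3\}$ and *height* $0\le i\le s^3$. Consecutive vertices of a column are adjacent. At each height $ks$, add horizontal edges between columns $1,2$ and $2,3$ if $k$ is even, and between columns $1,3$ and $2,3$ if $k$ is odd.

Take a vertex $x$ and $\lfloor(n-3)/(3s^3+3)\rfloor=\Theta(s^4)$ disjoint ladders. Join $x$ to all vertices of height 0. At least two and at most $O(s^3)$ vertices remain. Make them a clique joined completely to $x$, and regard each of them as a column of its own. There are $O(s^4)$ columns, and $x$ is the only cut vertex. For $b\ne x$, the set $C_x(b)-x$ is the column of $b$.

### No line is universal

Suppose a long pair $ab$ generates $V$. If $a,b\ne x$, then Lemma 4(a) gives $V=I[a,b]$. But this interval meets at most two components of $G-x$. If $a=x$, then Lemma 4(a) says that the ladder containing $b$ is a single column. Both are impossible.

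For an edge, it suffices to find a vertex equidistant from its ends. Edges at $x$ lie in triangles. For horizontal edges and clique edges, use $x$.

Now consider an edge of column $p$ between heights $ks+j$ and $ks+j+1$, where $0\le j<s$. Choose another column $q$ of the ladder whose distances $\alpha,\beta$ from column $p$ at heights $ks,(k+1)s$ satisfy $\{\alpha,\beta\}=\{1,2\}$. One can take $q=2$ if $p=1$, and $q=1$ otherwise.

For $0\le t,i\le s$, the distance from $(q,ks+t)$ to $(p,ks+i)$ is
$$\min(t+i+\alpha,\ 2s-t-i+\beta).$$
Indeed, both lengths are attained, and every path between these vertices visits height $ks$ or $(k+1)s$. A path visiting height $ks$ has length at least $t+i+2$, unless it stays between the two heights and uses exactly one horizontal edge. In that case its length is at least the corresponding term above. The other height is symmetric.

Taking $t=s-j$ if $\alpha<\beta$, and $t=s-j-1$ otherwise, gives a vertex equidistant from the ends of the edge.

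### There are $O(s^8)$ lines

Two vertices in different components of $G-x$ generate the union of $\{x\}$ and their two columns. This gives $O(s^8)$ lines. There are $O(s^7)$ pairs that contain $x$ or lie inside the clique. It remains to show that the pairs inside one ladder generate $O(s^4)$ lines.

There are $O(s^4)$ such pairs with height difference at most $3s$. Define the *type* of $(p,i)$ as $(p,\lfloor i/s\rfloor,\lceil i/s\rceil)$. There are $O(s^2)$ types. So it suffices to show that, for height difference above $3s$, the line depends only on the two types.

Write $h_u$ for the height of $u$, and put $e(u,v)=|uv|-|h_u-h_v|$. This is zero exactly when $u,v$ share a column. Call $u,v$ *trapped* if they are in different columns and the closed interval between their heights contains no multiple of $s$.

For a trapped pair, $3\le e(u,v)\le2s$. For any other pair in different columns, $e(u,v)=1$ if their columns are joined by an edge at a height in that interval, and $e(u,v)=2$ otherwise. So being trapped, and the value of $e$ on untrapped pairs, depend only on types.

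Suppose $h_u\le h_v\le h_w$ and $h_w-h_u>2s$. The relation $[vuw]$ means
$$2(h_v-h_u)+e(u,v)+e(u,w)=e(v,w).$$
This is impossible when $h_u<h_v$. If $v,w$ are trapped, the left side exceeds $2s$. Otherwise it forces $e(u,v)=e(u,w)=0$ and $e(v,w)=2$, which is absurd. Symmetrically, $[uwv]$ is impossible when $h_v<h_w$.

Hence three vertices whose heights span more than $2s$ lie on a geodesic exactly when, in some ordering $u,v,w$ by nondecreasing height,
$$e(u,v)+e(v,w)=e(u,w).\tag{6}$$
Since $e(u,w)\le2$, such a triple contains no trapped pair.

Let $|h_a-h_b|>3s$. Replace $a$, and then $b$, by a vertex of the same type. The height difference stays above $2s$ throughout. Consider the replacement of $a$; that of $b$ is the same. If $s$ divides $h_a$, nothing changes. Otherwise $ks<h_a<(k+1)s$ for some $k$, and there are three kinds of vertices.

- A ladder vertex with height strictly between $ks$ and $(k+1)s$ lies on the line exactly when it is in the column of $a$.
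- For any other vertex of the ladder, the height order and the truth of (6) are unchanged.
- A vertex outside the ladder lies on the line exactly when $a,b$ share a column. Indeed, $e(a,b)\le1$, so no $a$–$b$ geodesic passes through $x$.

So the line is unchanged. Each ladder contributes $O(s^4)$ lines, and the total is $O(s^8)=O(n^{8/7})$. ∎
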